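# Frobenius reciprocity for exponential solvable Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be an exponential solvable Lie group and let $\tau$ be induced from a unitary character of a connected subgroup $H$. We prove that for almost every irreducible constituent $\pi$ of $\tau$, the multiplicity of $\pi$ equals the dimension of its space of $H$-semi-invariant distribution vectors. This answers a question going back to Benoist and Fujiwara, whose answer was known for nilpotent groups. When the multiplicity is finite we obtain a basis of orbital integrals. We also prove reciprocity for the induction and the restriction of any irreducible representation that has a distribution character.

## 1. Introduction

For a finite group, the multiplicity of $\pi$ in $\mathrm{Ind}_H^G\chi$ is the dimension of the space of $(H,\chi)$-equivariant functionals on $\pi$. Both numbers make sense for a Lie group of type I. The first comes from a direct integral, and the second from the space of smooth vectors $\pi^\infty$. Penney [Pe] showed that the first is almost everywhere at most the second. The problem of Frobenius reciprocity is to decide when they are equal.

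We solve this problem for exponential groups. Let $G$ be such a group and $H$ a connected subgroup. Let $f\in\mathfrak h^*$ vanish on $[\mathfrak h,\mathfrak h]$, and put
$$\chi_f(\exp X)=e^{if(X)},\qquad \Gamma_f=\{k\in\mathfrak g^*: k|_{\mathfrak h}=f\}.$$
By [Fu2],
$$\mathrm{Ind}_H^G\chi_f\cong\int^\oplus_{\widehat G} m(\pi)\,\pi\,d\mu(\pi).$$
Here the class of $\mu$ is the image of the Lebesgue class of $\Gamma_f$, and $m(\pi)$ is the number of $H$-orbits in $\Omega_\pi\cap\Gamma_f$, where $\Omega_\pi$ is the coadjoint orbit of $\pi$. The remaining notation is fixed in §1.1.

**Theorem A.** *For almost all $\pi$ the following hold.*

1. $\dim\operatorname{Hom}_H(\pi^\infty,\delta_H^{1/2}\chi_f)=m(\pi)$.
2. *Suppose that $m=m(\pi)$ is finite. There is a realization $\pi=\mathrm{Ind}_P^G\chi_k$ for which the map $g\cdot k\mapsto gP$ sends the $H$-orbits in $\Omega_\pi\cap\Gamma_f$ to distinct locally closed orbits $Z_1,\dots,Z_m\subset G/P$. The space in (1) has a basis $u_1,\dots,u_m$ such that $u_i$ has support $\overline{Z_i}$ and is given, away from $\overline{Z_i}\setminus Z_i$, by integration over $Z_i$.*

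### 1.1. Notation

A Lie group is *exponential* if its exponential map is a diffeomorphism. Such a group is solvable, and its connected subgroups are closed and exponential. For $k\in\mathfrak g^*$ put $B_k(X,Y)=k([X,Y])$. The stabilizer $G(k)$ is connected, and its Lie algebra $\mathfrak g(k)$ is the radical of $B_k$. We write $k\mapsto\pi_k$ for the Kirillov–Bernat map, which identifies $\mathfrak g^*/G$ with $\widehat G$. For these facts see [B+, FL].

Put $\delta_H(h)=|\det \mathrm{Ad}(h)_{\mathfrak g/\mathfrak h}|^{-1}$. The representation $\mathrm{Ind}_H^G\sigma$ acts by left translation on functions satisfying $\varphi(gh)=(\delta_H^{1/2}\sigma)(h)^{-1}\varphi(g)$. All homomorphisms are continuous. Dimensions and numbers of orbits take values in $\{0,1,\dots,\infty\}$.

### 1.2. Induction and restriction of irreducible representations

Let $\mathrm{pr}:\mathfrak g^*\to\mathfrak h^*$ be the restriction map. For $\pi\in\widehat G$ and $\sigma\in\widehat H$, let $m(\pi,\sigma)$ be the number of $H$-orbits in $\Omega_\pi\cap \mathrm{pr}^{-1}(\Omega_\sigma)$. Fujiwara [Fu2, Fu3] proved that
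$$\mathrm{Ind}_H^G\sigma\cong\int^\oplus m(\pi,\sigma)\,\pi\,d\mu_\sigma(\pi),\qquad \pi|_H\cong\int^\oplus m(\pi,\sigma)\,\sigma\,d\mu^\pi(\sigma).\tag{1}$$
The classes of $\mu_\sigma$ and $\mu^\pi$ are the images of the Lebesgue classes of $\mathrm{pr}^{-1}(\Omega_\sigma)$ and $\Omega_\pi$. "Almost all" refers to these Lebesgue classes.

We call a unitary representation *traceable* if its space of smooth vectors is nuclear. This holds exactly when test functions act by trace class operators [DNSZ]. Characters are traceable, and so are all irreducible unitary representations of nilpotent groups.

**Theorem B.**

1. *Let $\sigma\in\widehat H$. For almost all $\pi$ in $\mathrm{Ind}_H^G\sigma$ we have $\dim\operatorname{Hom}_H(\pi^\infty,\delta_H^{1/2}\sigma^\infty)\le m(\pi,\sigma)$, with equality if $\sigma$ is traceable.*
2. *Let $\pi\in\widehat G$. For almost all $\sigma$ in $\pi|_H$ we have $\dim\operatorname{Hom}_H(\pi^\infty,\sigma^\infty)\le m(\pi,\sigma)$, with equality if $\pi$ is traceable.*

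### 1.3. Earlier works

Benoist [Be] treated exponential symmetric spaces, where the multiplicities are one. Fujiwara [Fu1] made Penney's functionals explicit for nilpotent groups with finite multiplicities. Fujiwara and Yamagami [FY] studied exponential groups when $\mathfrak h$ is a polarization. The general question is discussed in [FL].

For nilpotent groups, reciprocity was established in [Fu4], and restrictions were studied in [BFL]. The nilpotent theory uses elements of the enveloping algebra that act by scalars on the representations involved. For exponential groups such elements need not separate the representations. To our knowledge, Theorem A(1) was open even for completely solvable groups.

The lower bounds are the arguments of Penney and of Gelfand–Kostyuchenko (see [Ber]), and we include them for completeness. Our contribution is the upper bound. Its proof starts from Bruhat's method of transversal symbols [Br] and uses Vergne's polarizations [V]. It does not use the nilpotent case.

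### 1.4. Structure of the paper

In section 2 we recall polarizations and smooth vectors, and prove an identity for distributions on $G$ that are equivariant on both sides.

In section 3 we bound the dimension of the space of such distributions. We first show that their supports are governed by the intersections of $\Omega_\pi$ with countably many translates of $\Gamma_f$. The translates come from the non-real roots of $\mathfrak g$. We then show that at a generic point of such an intersection no transversal derivatives occur. To do so we let the representation vary, and cut out the double coset one step at a time along a flag of ideals. Finally, Sard's theorem shows that almost every orbit meets the translates only in generic points, unless the multiplicities are infinite.

In section 4 we deduce Theorems A and B. Section 5 gives two examples concerning the hypotheses.

## 2. Preliminaries

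### 2.1. Roots and polarizations

The *roots* are the characters by which $\mathfrak g$ acts on the composition factors of $\mathfrak g_{\mathbb C}$. Let $\Lambda\subset\mathfrak g^*$ be the group generated by their imaginary parts, and $R\subset\mathfrak g^*$ the group generated by the halves of their real parts. Both groups are countable and fixed pointwise by $G$.

A *Pukanszky polarization* at $k$ is a subalgebra $\mathfrak p$ that is a maximal isotropic subspace for $B_k$ and satisfies $P\cdot k=k+\mathfrak p^\perp$, where $P=\exp\mathfrak p$. Then $G(k)\subset P$ and $\pi_k=\mathrm{Ind}_P^G\chi_k$. Two linear forms that agree on the intersection of their domains have a common extension. Hence, for every real character $f'$ of $\mathfrak h$,
$$g\cdot k=f'\text{ on }\mathfrak h\cap \mathrm{Ad}(g)\mathfrak p\quad\Longrightarrow\quad gP\cdot k\cap\Gamma_{f'}\ne\emptyset.\tag{2}$$

Fix a maximal chain of ideals $0=\mathfrak a_0\subset\dots\subset\mathfrak a_d=\mathfrak g$. Its quotients are abelian, of dimension one or two. Let $\mathbb L=\prod_j\mathbb P(\mathfrak a_j/\mathfrak a_{j-1})$, with the natural action of $G$. Each $L\in\mathbb L$ refines the chain to a complete flag of subalgebras.

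Let $\mathfrak p(k,L)$ be the sum of the radicals of the restrictions of $B_k$ to the members of this flag. Let $\mathfrak p_j(k,L)$ be the sum over the members contained in $\mathfrak a_j$.

**Theorem 2.1** (Vergne; [V], [B+, Chapter IV]). *The space $\mathfrak p(k,L)$ is a Pukanszky polarization at $k$, and $\mathfrak p_j(k,L)$ is maximal isotropic in $\mathfrak a_j$.*

It follows that $\mathfrak p_j=\mathfrak p\cap\mathfrak a_j$. Clearly $\mathrm{Ad}(g)\mathfrak p_j(k,L)=\mathfrak p_j(g\cdot k,gL)$. Since $[\mathfrak a_{j+1},\mathfrak a_{j+1}]\subset\mathfrak a_j$,
$$\mathfrak p_{j+1}(k,L)\text{ depends only on }k|_{\mathfrak a_j}\text{ and }L.\tag{3}$$

If $k$ vanishes on $[\mathfrak h,\mathfrak h]$, then $\dim\mathfrak h\cdot k\le\frac12\dim\mathfrak g\cdot k$. We call $k$ *Lagrangian* if equality holds. Equivalently, $\mathfrak h+\mathfrak g(k)$ is maximal isotropic for $B_k$.

### 2.2. Smooth vectors

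We use two results of Poulsen [Po].

First, evaluation at $e$ is a continuous $H$-map $(\mathrm{Ind}_H^G\sigma)^\infty\to\delta_H^{1/2}\sigma^\infty$. For this formulation see [GS, §2.3].

Second, a $G$-stable space of smooth vectors that is dense in the Hilbert space is dense in the space of smooth vectors. Therefore the continuous $G$-map
$$C_c^\infty(G)\to\pi_k^\infty,\qquad \varphi\mapsto\Big(g\mapsto\int_P\varphi(gp)\,(\delta_P^{1/2}\chi_k)(p)\,dp\Big)\tag{4}$$
has dense image. Here $dp$ is a left Haar measure.

### 2.3. Equivariant distributions

For $X\in\mathfrak g$, let $X^L$ and $X^R$ be the vector fields on $G$ with flows $g\mapsto\exp(tX)g$ and $g\mapsto g\exp(tX)$. For $Y\in\mathfrak p$ put
$$\rho_{\mathfrak p}(Y)=\tfrac12\big(\operatorname{tr}\mathrm{ad}_{\mathfrak g}Y+\operatorname{tr}\mathrm{ad}_{\mathfrak p}Y\big).$$
Fix a character $\eta:H\to\mathbb C^\times$.

**Definition 2.2.** Let $V(k,\mathfrak p)$ be the space of distributions $u$ on $G$ such that
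$$u\big(X^L\varphi+d\eta(X)\varphi\big)=0,\qquad u\big(Y^R\varphi+(ik(Y)-\rho_{\mathfrak p}(Y))\varphi\big)=0\tag{5}$$
for all $X\in\mathfrak h$, $Y\in\mathfrak p$ and $\varphi\in C_c^\infty(G)$.

Composition with (4) embeds $\operatorname{Hom}_H(\pi_k^\infty,\eta)$ in $V(k,\mathfrak p)$. Since $H$ and $P$ are connected, each $u\in V(k,\mathfrak p)$ is semi-invariant under $H\times P$, so its support is a union of double cosets. Right translation by $g^{-1}$ identifies $V(k,\mathfrak p)$ with $V(g\cdot k,\mathrm{Ad}(g)\mathfrak p)$.

We need a consequence of (5) in families. Let $k(w)$ and a polarization $\mathfrak p(w)$ at $k(w)$ depend analytically on a point $w$ of a real analytic manifold $W$. For $z=(g,w)\in G\times W$ put
$$k_z=g\cdot k(w),\qquad \mathfrak s(z)=\mathfrak h\cap \mathrm{Ad}(g)\mathfrak p(w).$$
We call an analytic submanifold $\mathcal N\subset G\times W$ *invariant* if, at each of its points $(g,w)$, it is tangent to all $X^L$ with $X\in\mathfrak h$ and all $Y^R$ with $Y\in\mathfrak p(w)$.

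**Lemma 2.3.** *Let $u\in V(k(w_0),\mathfrak p(w_0))$, and define a distribution on $G\times W$ by $\tilde u(\varphi)=u(\varphi(\cdot,w_0))$. Let $\mathcal N$ be invariant, and let $z\mapsto Y(z)\in\mathfrak s(z)$ be analytic on $\mathcal N$. Then locally there are an analytic vector field $\zeta$ vanishing on $\mathcal N$ and an analytic function $a$ such that $\tilde u(\zeta\varphi+a\varphi)=0$ for all $\varphi$, and*
$$a(z)=(d\eta-ik_z+\gamma_z)(Y(z))\qquad(z\in\mathcal N).$$
*Here $\gamma_z\in R$ does not depend on the section $Y$. If $W$ is a point, the eigenvalues of $\zeta$ on the conormal space of $\mathcal N$ at $z$ are values of roots at $Y(z)$.*

*Proof.* Put $Y'(z)=\mathrm{Ad}(g^{-1})Y(z)$. Write $Y=\sum\alpha_rX_r$ in a basis of $\mathfrak h$, and $Y'=\sum\beta_sY_s(w)$ in an analytic frame of $\mathfrak p(w)$. Extend the functions $\alpha_r,\beta_s$ analytically off $\mathcal N$. Then
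$$\zeta=\sum\alpha_rX_r^L-\sum\beta_sY_s^R$$
vanishes on $\mathcal N$. Apply (5) to the functions $\alpha_r\varphi$ and $\beta_s\varphi$, and subtract. We get $\tilde u(\zeta\varphi+a\varphi)=0$, where on $\mathcal N$
$$a=d\eta(Y)-ik_z(Y)+\rho_{\mathfrak p(w)}(Y')+D,\qquad D=\sum X_r^L\alpha_r-\sum Y_s^R\beta_s.$$

To compute $D(z)$, let $H\times P(w)$ act on $G\times\{w\}$ by $g\mapsto hgp^{-1}$. Write $\mathfrak e$ for its Lie algebra. Then $\theta=(Y,Y')$ takes values in the isotropy algebras, and $D(z)$ is the trace of the endomorphism $A\mapsto(A\theta)(z)$ of $\mathfrak e$. This endomorphism vanishes on the isotropy algebra $\mathfrak e_z$. Differentiating the relation
$$\mathrm{Ad}(\exp(-tA))\,\theta(\exp(tA)z)\in\mathfrak e_z$$
gives $(A\theta)(z)\equiv[A,\theta(z)]$ modulo $\mathfrak e_z$. Thus $D(z)=-\operatorname{tr}\big(\mathrm{ad}\,\theta(z)\mid\mathfrak e/\mathfrak e_z\big)$.

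So $D+\rho_{\mathfrak p(w)}(Y')$ is a half-integral combination of traces of $\mathfrak s(z)$ on real modules whose weights are restrictions of roots. This gives $\gamma_z$.

Now let $W$ be a point. The fields $X_r^L$ and $Y_s^R$ are tangent to $\mathcal N$. Hence $\zeta$ acts on the conormal space at $z$ in the same way as the field $Y(z)^L-Y'(z)^R$. The latter vanishes at $z$, and its linearization is conjugate to $\mathrm{ad}\,Y(z)$. ∎

## 3. The upper bound

To treat induction and restriction together, we assume in this section that $G=G'\times G''$ and $\mathfrak h\cap\mathfrak g'=0$. The group $G'$ may be trivial. Fix a coadjoint orbit $\Omega'$ of $G'$. For a real character $f'$ of $\mathfrak h$ put
$$\Sigma_{f'}=(\Omega'\times\mathfrak g''^*)\cap\Gamma_{f'}.$$
Since $\mathfrak g''^*\to\mathfrak h^*$ is onto, $\Sigma_{f'}$ is an affine bundle over $\Omega'$. It is a connected $H$-stable analytic manifold, its dimension does not depend on $f'$, and its tangent spaces are $(T\Omega'\times\mathfrak g''^*)\cap\mathfrak h^\perp$.

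We choose the chain $(\mathfrak a_j)$ to pass through $\mathfrak g'$. Then each $\mathfrak p(k,L)$ is a product of Pukanszky polarizations in $\mathfrak g'$ and $\mathfrak g''$.

Put $f=\operatorname{Im}d\eta$, and let $m(k)$ be the number of $H$-orbits in $G\cdot k\cap\Gamma_f$. The *local double coset* at $g$ is the germ at $g$ of the set of products $hgp$, with $h\in H$ and $p\in P$ close to $e$.

**Theorem 3.1.** *For almost every $k\in\Sigma_f$ with $m(k)<\infty$, there are a polarization $\mathfrak p=\mathfrak p(k,L)$ and distinct double cosets $Hg_1P,\dots,Hg_NP$ with the following properties.*

1. *Each $g_iP\cdot k$ meets $\Gamma_f$, and $N\le m(k)$.*
2. *The germs at $g_i$ of the elements of $V(k,\mathfrak p)$ are the multiples of one smooth nowhere vanishing measure on the local double coset.*
3. *For each $u\in V(k,\mathfrak p)$, the union of the $Hg_iP$ contained in $\operatorname{supp}u$ is dense in $\operatorname{supp}u$.*

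*In particular $\dim V(k,\mathfrak p)\le N\le m(k)$.*

The proof rests on three lemmas, which are established in §§3.1–3.3.

**Lemma 3.2.** *Let $\mathfrak p$ be a Pukanszky polarization at $k$ and let $u\in V(k,\mathfrak p)$. The points $g\in\operatorname{supp}u$ for which $gP\cdot k$ meets $\Gamma_f+\Lambda$ are dense in $\operatorname{supp}u$.*

**Lemma 3.3.** *For each $f'$ there is an $H$-stable conull Borel subset of $\Sigma_{f'}\times\mathbb L$, whose points we call generic, with the following property. Let $(k,L)$ be generic with $k$ Lagrangian, and let $\mathfrak p=\mathfrak p(k,L)$. Suppose that some element of $V(k,\mathfrak p)$ has a non-zero germ at $e$. Then $k=f$ on $\mathfrak h\cap\mathfrak p$, and the germs at $e$ of the elements of $V(k,\mathfrak p)$ are the multiples of one smooth nowhere vanishing measure on the local double coset.*

**Lemma 3.4.** *Either $m(k)=\infty$ for almost all $k\in\Sigma_f$, or the following holds. Let $f'$ be a real character of $\mathfrak h$ and let $E\subset\Sigma_{f'}$ be an $H$-stable null set. Then for almost all $k\in\Sigma_f$, the set $G\cdot k\cap\Gamma_{f'}$ avoids $E$, consists of Lagrangian points, and is a countable union of $H$-orbits.*

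*Proof of Theorem 3.1.* We may assume that the second alternative of Lemma 3.4 holds. For each $f'\in f+\Lambda|_{\mathfrak h}$, let $E_{f'}$ be the set of $k'\in\Sigma_{f'}$ for which $\{L:(k',L)\text{ is generic}\}$ is not conull in $\mathbb L$. This set is $H$-stable, and it is null by Fubini's theorem. Fix $k$ for which the conclusion of Lemma 3.4 holds for all of the countably many pairs $(f',E_{f'})$.

Choose countably many $g_i\in G$ such that the points $g_i\cdot k$ represent the $H$-orbits in $G\cdot k\cap(\Gamma_f+\Lambda)$. For almost every $L$, all the pairs $(g_i\cdot k,g_iL)$ are generic. Fix such an $L$, and let $\mathfrak p=\mathfrak p(k,L)$.

If $gP\cdot k$ meets $\Gamma_f+\Lambda$, then $g$ lies in some $Hg_iP$, because $G(k)\subset P$. So (3) follows from Lemma 3.2. Discard repeated double cosets, and those that lie in the support of no element of $V(k,\mathfrak p)$.

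For each remaining $i$, apply Lemma 3.3 to $(g_i\cdot k,g_iL)$ after right translation by $g_i^{-1}$. We obtain (2), and we find that $g_i\cdot k=f$ on $\mathfrak h\cap\mathrm{Ad}(g_i)\mathfrak p$. By implication (2) of §2.1, $g_iP\cdot k$ meets $\Gamma_f$. The sets $Hg_iP\cdot k$ are disjoint and $H$-stable, so there are at most $m(k)$ of them. This proves (1).

Finally, by (3) an element of $V(k,\mathfrak p)$ is determined by its germs at the points $g_i$. ∎

### 3.1. Proof of Lemma 3.2

Let $F=\operatorname{supp}u$, and let $U_0$ be an open set meeting $F$. Consider pairs consisting of an open set $U\subset U_0$ and a closed analytic submanifold $\mathcal N\subset U$ with $\emptyset\ne F\cap U\subset\mathcal N$. Choose such a pair with $\dim\mathcal N$ minimal. We may assume that $\mathcal N$ is connected and is a coordinate subspace in a chart on $U$.

*An analytic function on $\mathcal N$ that vanishes on $F\cap U$ is zero.* Otherwise, let $q\ge1$ be its least order of vanishing at a point of $F\cap U$. Some derivative of order $q-1$ then vanishes on $F\cap U$ and has non-zero differential at that point. Its zero set contradicts the minimality of $\dim\mathcal N$.

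Let $t$ be an analytic function vanishing on $\mathcal N$. Since $F$ is a union of double cosets, the functions $X^Lt$ and $Y^Rt$, for $X\in\mathfrak h$ and $Y\in\mathfrak p$, vanish on $F\cap U$. Hence they vanish on $\mathcal N$, and $\mathcal N$ is invariant. Similarly, $F\cap U$ is not contained in the proper analytic subset of $\mathcal N$ where $\dim\mathfrak s(g)$ exceeds its minimum. After shrinking $U$, we may assume that $\mathfrak s$ is a vector bundle on $\mathcal N$ and that $u$ has finite order on $U$.

Let $I^q$ be the space of test functions on $U$ that vanish to order at least $q$ along $\mathcal N$. There is $q\ge0$ with $u(I^{q+1})=0$ and $u(I^q)\ne0$. By a partition of unity, there is $g\in F\cap U$ such that $u$ is non-zero on $I^q$ in every neighborhood of $g$.

Let $Y\in\mathfrak s(g)$. Extend it to a section of $\mathfrak s$ and apply Lemma 2.3, with $W$ a point. The quotient $I^q/I^{q+1}$ consists of sections of the $q$-th symmetric power of the complexified conormal bundle. The operator $\zeta+a$ acts on it by a bundle endomorphism, and $u$ kills the image. Hence this endomorphism is not invertible at $g$. Thus $-a(g)$ is a sum of $q$ values of roots at $Y$. Taking imaginary parts gives
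$$(g\cdot k)(Y)=f(Y)+\nu(Y)\quad\text{for some }\nu\in\Lambda.$$

A real vector space of finite dimension is not a countable union of proper subspaces. So one $\nu$ works for all $Y\in\mathfrak s(g)$, and the lemma follows from (2). ∎

### 3.2. Proof of Lemma 3.3

Write $\Sigma=\Sigma_{f'}$. Let $\mathcal C=d\eta-if'+R|_{\mathfrak h}$, a countable set of complex characters of $\mathfrak h$.

**Definition 3.5.** A point of $\Sigma\times\mathbb L$ is *generic* if each of the following functions of $w=(k,L)$ is constant in some neighborhood of it:

* the dimension of the radical of $B_k$ on each member of the flag defined by $L$;
* the dimensions of $\mathfrak h\cap\mathfrak p_j(w)$ and $\mathfrak h\cap\mathfrak p_j(w)\cap\ker\kappa$, for each $j$ and each $\kappa\in\mathcal C$;
* the dimensions of the images of $T_k\Sigma$ and $\mathfrak g\cdot k+T_k\Sigma$ in $\mathfrak a_j^*$, for each $j$.

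The first condition holds off a proper analytic subset. Where it holds, $\mathfrak p_j(w)$ is a sum of analytic subbundles and has locally constant dimension by Theorem 2.1. It therefore depends analytically on $w$. The remaining conditions say that countably many analytic bundle maps have locally constant rank. So the generic points form a conull Borel set. This set is $H$-stable, since $\mathrm{Ad}(H)$ preserves each $\ker\kappa$.

Fix a generic point $w_0=(k_0,L_0)$ with $k_0$ Lagrangian. Let $W$ be a small neighborhood of $w_0$, and work with germs at $z_0=(e,w_0)\in G\times W$. Put
$$\mathfrak p=\mathfrak p(w_0),\qquad\mathfrak h_j=\mathfrak h\cap\mathfrak a_j,\qquad \mathfrak s_j(z)=\mathfrak h\cap\mathrm{Ad}(g)\mathfrak p_j(w),\qquad\mathfrak s_j=\mathfrak s_j(z_0).$$
A superscript $B$ denotes the orthogonal complement in $\mathfrak g$ for $B_{k_0}$. Since $\mathfrak p^B=\mathfrak p\supset\mathfrak g(k_0)$, we have
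$$(\mathfrak h_j^B+\mathfrak p)^B=(\mathfrak h_j+\mathfrak g(k_0))\cap\mathfrak p=\mathfrak s_j+\mathfrak g(k_0).$$
Therefore
$$\mathfrak h_j^B+\mathfrak p=\mathfrak s_j^B.\tag{6}$$

**Step 1: auxiliary submanifolds.** By genericity, the maps
$$\Sigma\to\mathfrak a_j^*,\ \ k\mapsto k|_{\mathfrak a_j},\qquad\text{and}\qquad G\times W\to\mathfrak a_j^*,\ \ z\mapsto k_z|_{\mathfrak a_j}$$
have constant rank near the base points. They are thus submersions onto germs of submanifolds, and the first image is contained in the second. Let $\mathcal T_j\subset G\times W$ be the preimage of the first image under the second map.

Thus $\mathcal T_j$ is a submanifold. It consists of the points $(g,k,L)$ such that
$$(g\cdot k)|_{\mathfrak a_j}=k'|_{\mathfrak a_j}\quad\text{for some }k'\in\Sigma\text{ near }k_0.\tag{7}$$
It is locally stable under left translation by $H$, and $\mathcal T_j\subset\mathcal T_{j-1}$. We claim that
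$$T_{z_0}\mathcal T_j=\mathfrak h_j^B\times T_{w_0}W.\tag{8}$$

A vector $(X,\dot w)$ is tangent to $\mathcal T_j$ exactly when $X\cdot k_0$ agrees on $\mathfrak a_j$ with an element of $T_{k_0}\Sigma$. This forces $X\in\mathfrak h_j^B$. Conversely, let $X\in\mathfrak h_j^B$. The space $\mathfrak a_j+\mathfrak g'$ equals $\mathfrak a_j$ or $\mathfrak g'$, so it meets $\mathfrak h$ in $\mathfrak h_j$. Hence some linear form vanishes on $\mathfrak h$ and agrees with $X\cdot k_0$ on $\mathfrak a_j+\mathfrak g'$. This form lies in $T_{k_0}\Sigma$, which proves (8).

Consider the map
$$\Phi_j:((g,w),Y)\mapsto(g\exp Y,w),\qquad (g,w)\in\mathcal T_j,\ \ Y\in\mathfrak p(w).$$
By (6) and (8), its differential at $(z_0,0)$ has image $\mathfrak s_j^B\times T_{w_0}W$.

Let $z=\Phi_j((g,k,L),Y)$, and let $k'$ be as in (7). Right translation by $P(w)$ changes neither $\mathrm{Ad}(g)\mathfrak p(w)$ nor the restriction of $g\cdot k$ to it. So (7) and (3) give
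$$k_z=f'\ \text{ on }\mathfrak s_j(z),\tag{9}$$
$$\mathfrak s_{j+1}(z)=\mathfrak h\cap\mathfrak p_{j+1}(k',gL)\quad\text{if }j<d.\tag{10}$$
Note that $(k',gL)$ is a point of $\Sigma\times\mathbb L$ close to $w_0$.

**Step 2: equations.** We show by induction on $j$ that $\Phi_j$ is a submersion onto a germ of an analytic submanifold $\mathcal N_j$. For $j=0$ take $\mathcal N_0=G\times W$.

Assume the claim for $j-1$. By (10) and genericity, the spaces $\mathfrak s_j(z)$ form an analytic vector bundle on $\mathcal N_{j-1}$. For an analytic section $Y$ of this bundle, define a real function on $\mathcal N_{j-1}$ by
$$b_Y(z)=(f'-k_z)(Y(z))=(k-g\cdot k)(Y(z)),\qquad z=(g,k,L).$$
It vanishes at $z_0$, and its differential there is $(X,\dot w)\mapsto B_{k_0}(X,Y(z_0))$. The common kernel of these differentials in $T_{z_0}\mathcal N_{j-1}=\mathfrak s_{j-1}^B\times T_{w_0}W$ is $\mathfrak s_j^B\times T_{w_0}W$.

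Choose sections $Y_1,\dots,Y_c$ such that the $db_{Y_i}(z_0)$ form a basis of the span of all the $db_Y(z_0)$. Define
$$\mathcal N_j=\{z\in\mathcal N_{j-1}: b_{Y_1}(z)=\dots=b_{Y_c}(z)=0\}.$$
This is a submanifold with tangent space $\mathfrak s_j^B\times T_{w_0}W$ at $z_0$. By (9) it contains the image of $\Phi_j$. Comparing tangent spaces, we see that $\Phi_j$ is a submersion onto $\mathcal N_j$, as claimed.

Being the image of $\Phi_j$, the manifold $\mathcal N_j$ is invariant.

**Step 3: the equations annihilate the distribution.** Let $u\in V(k_0,\mathfrak p)$ with $e\in\operatorname{supp}u$, and let $\tilde u$ be as in Lemma 2.3. We show by induction on $j$ that, near $z_0$, every smooth function vanishing on $\mathcal N_j$ annihilates $\tilde u$. This is trivial for $j=0$.

Assume it for $j-1$. Apply Lemma 2.3 to $\mathcal N_{j-1}$ and a section $Y$ of the bundle $\mathfrak s_j(z)$. Since $\zeta\varphi$ vanishes on $\mathcal N_{j-1}$, we have $\tilde u(\zeta\varphi)=0$. Hence $a\tilde u=0$. On $\mathcal N_{j-1}$,
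$$a(z)=ib_Y(z)+\kappa_z(Y(z)),$$
where $\kappa_z$ is the restriction to $\mathfrak s_j(z)$ of an element of $\mathcal C$. This formula shows that $\kappa_z$ is analytic in $z$.

We may take $\mathcal N_{j-1}$ connected. It is covered by the countably many closed analytic sets
$$\{z:\kappa_z=\kappa|_{\mathfrak s_j(z)}\},\qquad\kappa\in\mathcal C.$$
By Baire's theorem one of them has interior, and so it is all of $\mathcal N_{j-1}$. Fix the corresponding $\kappa$.

Since $z_0\in\operatorname{supp}\tilde u$, we have $a(z_0)=0$ for every section $Y$. Also $b_Y(z_0)=0$. Therefore $\kappa$ vanishes on $\mathfrak s_j$. By genericity, $\kappa$ vanishes on $\mathfrak h\cap\mathfrak p_j(w)$ for all $w$ near $w_0$. By (10), it then vanishes on $\mathfrak s_j(z)$ for all $z\in\mathcal N_{j-1}$ near $z_0$.

Thus $a=ib_Y$ on $\mathcal N_{j-1}$, and every smooth extension of $b_Y$ annihilates $\tilde u$. Extensions of the $b_{Y_i}$, together with the ideal of $\mathcal N_{j-1}$, generate the ideal of $\mathcal N_j$. This completes the induction.

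Moreover $\operatorname{Im}\kappa=f-f'$. Taking $j=d$, we get $f=f'=k_0$ on $\mathfrak s_d=\mathfrak h\cap\mathfrak p$. This is the first assertion of the lemma.

**Step 4: conclusion.** Since $k_0$ is Lagrangian, $\mathfrak h^B=\mathfrak h+\mathfrak g(k_0)$. So (6) gives
$$T_{z_0}\mathcal N_d=(\mathfrak h+\mathfrak p)\times T_{w_0}W.$$
Hence $\mathcal N_d$ meets $G\times\{w_0\}$ transversally, in an invariant submanifold $Z$ with $T_eZ=\mathfrak h+\mathfrak p$. This $Z$ is the local double coset at $e$.

By transversality, defining functions of $\mathcal N_d$ restrict to defining functions of $Z$. By Step 3 they annihilate $u$. So near $e$, $u$ is a distribution on $Z$, with no transversal derivatives.

The vector fields in (5) span the tangent bundle of $Z$. In coordinates on $Z$, (5) therefore implies a system $\partial_iu=c_iu$, with one equation for each coordinate and with smooth $c_i$ independent of $u$. A solution of such a system is smooth and is determined by its value at any one point. This proves the second assertion. ∎

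### 3.3. Proof of Lemma 3.4

For $k\in\Sigma_{f'}$ we have $\mathfrak g\cdot k\cap T_k\Sigma_{f'}=\mathfrak g\cdot k\cap\mathfrak h^\perp$. This space contains $\mathfrak h\cdot k$ and has dimension $\dim\mathfrak g\cdot k-\dim\mathfrak h\cdot k$. Hence the action map $\Psi_{f'}:G\times\Sigma_{f'}\to\mathfrak g^*$ satisfies
$$\operatorname{rank}_{(g,k)}\Psi_{f'}=\dim\Sigma_f+\dim\mathfrak h\cdot k.\tag{11}$$

Let $\Sigma^\circ\subset\Sigma_f$ be the open conull set where $\dim\mathfrak g\cdot k$ and $\dim\mathfrak h\cdot k$ are both maximal. The $H$-orbits foliate $\Sigma^\circ$. Either all its points are Lagrangian or none is.

Suppose that none is, and let $k_0\in\Sigma^\circ$. Near $k_0$ choose a smooth map $k\mapsto X(k)\in\mathfrak g$ with $X(k)\cdot k\in\mathfrak h^\perp$ and $X(k_0)\cdot k_0\notin\mathfrak h\cdot k_0$. The integral curve of $k\mapsto X(k)\cdot k$ through $k_0$ stays in $G\cdot k_0\cap\Sigma_f$. Near $k_0$ it lies in a transversal to the foliation, so it meets each $H$-orbit in a countable set. Hence $m(k_0)=\infty$. This is the first alternative.

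Now suppose that all points of $\Sigma^\circ$ are Lagrangian. Let $\ell$ be the dimension of their $H$-orbits, and put $r=\dim\Sigma_f+\ell$. Let $A$ be the set of $k'\in\Sigma_{f'}$ that satisfy $\dim\mathfrak g\cdot k'=2\ell$ and are either non-Lagrangian or in $E$. We claim that *$G\cdot A$ has $r$-dimensional Hausdorff measure zero.*

Over the non-Lagrangian points of $A$, the map $\Psi_{f'}$ has rank less than $r$, by (11). For these points the claim is Sard's theorem in the following form: a $C^\infty$ map sends the set where its rank is less than $r$ to a set of $r$-dimensional Hausdorff measure zero [Fe, 3.4.3].

Let $k'\in A\cap E$ be Lagrangian. Choose a small submanifold $S\subset\Sigma_{f'}$ through $k'$ whose tangent space is complementary to $\mathfrak h\cdot k'$. Then $H\cdot S$ contains a neighborhood of $k'$. Since $E$ is $H$-stable and null, $E\cap S$ is null in $S$ by Fubini's theorem.

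Choose also a submanifold $C\subset G$ through $e$ whose tangent space is complementary to $\mathfrak g(k')$. If $S$ is small, then for each $k''\in A\cap S$ the set $C\cdot k''$ contains a neighborhood of $k''$ in its $G$-orbit. So $G\cdot(A\cap E\cap S)$ is covered by the translates of $C\cdot(E\cap S)$ under a countable dense subset of $G$. The set $C\cdot(E\cap S)$ is a smooth image of a null subset of $C\times S$, and
$$\dim(C\times S)=2\ell+\dim\Sigma_f-\ell=r.$$
Hence it has $r$-dimensional measure zero. Countably many sets $H\cdot S$ cover the Lagrangian points of $A\cap E$, and the claim follows.

Let $k\in\Sigma^\circ$. By (11), there is a linear map $\lambda:\mathfrak g^*\to\mathbb R^r$ such that $\lambda\circ\Psi_f$ is a submersion near $(e,k)$. The set $\lambda(G\cdot A)$ is Lebesgue null. Hence
$$\Psi_f^{-1}(G\cdot A)=G\times(G\cdot A\cap\Sigma_f)$$
is null near $(e,k)$. Thus almost every $k\in\Sigma^\circ$ lies outside $G\cdot A$. For such $k$, every point of $G\cdot k\cap\Gamma_{f'}$ is Lagrangian and lies outside $E$.

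At each of these points, the restriction map $G\cdot k\to\mathfrak h^*$ has rank $\ell$. Its fiber $G\cdot k\cap\Gamma_{f'}$ is therefore locally contained in a submanifold of dimension $\ell$. Each $H$-orbit in the fiber has dimension $\ell$, so it is open in the fiber. Hence there are countably many orbits. ∎

## 4. Proof of Theorems A and B

### 4.1. Upper bounds

Let $\eta$ be $\delta_H^{1/2}$ or $1$. An element $T\in\operatorname{Hom}_H(\pi^\infty,\eta\,\sigma^\infty)$ defines a continuous bilinear form
$$(v,\bar v')\mapsto\langle Tv,v'\rangle$$
on $\pi^\infty\times\bar\sigma^\infty$, which transforms by $\eta$ under $H$. The orbit of $\bar\sigma$ is $-\Omega_\sigma$.

Realize $\pi$ and $\bar\sigma$ using any Pukanszky polarizations, and compose the form with the maps (4). By the Schwartz kernel theorem we obtain a distribution on $G\times H$. It lies in the space of Definition 2.2 for the group $G\times H$, the diagonal subgroup $H$, and the product polarization. It determines $T$, since the maps (4) have dense images.

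Now apply Theorem 3.1 with $f=0$.

* For Theorem B(1), take $G'=H$, $G''=G$ and $\Omega'=-\Omega_\sigma$. Then $\Sigma_0\cong\mathrm{pr}^{-1}(\Omega_\sigma)$.
* For Theorem B(2), take $G'=G$, $G''=H$ and $\Omega'=\Omega_\pi$. Then $\Sigma_0\cong\Omega_\pi$.

In both cases $m(k)=m(\pi,\sigma)$, and the two inequalities follow.

### 4.2. Lower bounds

For a unitary representation $\tau$, let $\mathcal H^s_\tau$ be the domain of the $s$-th power of the closure of $1-\sum\tau(X_i)^2$, where $(X_i)$ is a basis of the Lie algebra. These Sobolev spaces define the topology of $\tau^\infty$, and their formation commutes with direct integrals. If $\tau$ is traceable, the inclusion $\mathcal H_\tau^s\to\mathcal H_\tau^0$ is Hilbert–Schmidt for large $s$.

Let $\sigma$ be traceable and let $\tau=\mathrm{Ind}_H^G\sigma$. By §2.2, evaluation at $e$ maps $\tau^\infty$ continuously to $\sigma^\infty$. So it extends to a Hilbert–Schmidt operator $\mathcal H^s_\tau\to\mathcal H^0_\sigma$ for large $s$. Such an operator decomposes along (1):
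$$v(e)=\int\sum_{i=1}^{m(\pi,\sigma)}T_{\pi,i}\,v_{\pi,i}\ d\mu_\sigma(\pi).$$
The operators $T_{\pi,i}:\mathcal H^s_\pi\to\mathcal H^0_\sigma$ are Hilbert–Schmidt and are unique almost everywhere. Apply uniqueness to a countable dense subgroup of $H$ and use continuity. It follows that $T_{\pi,i}\in\operatorname{Hom}_H(\pi^\infty,\delta_H^{1/2}\sigma^\infty)$ for almost all $\pi$.

Suppose that the $T_{\pi,i}$ are linearly dependent on a set of positive measure. On a subset of positive measure we can then choose measurably a non-trivial finite relation $\sum c_i(\pi)T_{\pi,i}=0$. The vectors supported on this subset with $v_{\pi,i}=c_i(\pi)v_\pi$ form a non-zero subrepresentation of $\tau$. Its smooth vectors vanish at $e$, and hence at every point of $G$. This is a contradiction, and Theorem B(1) follows.

Now let $\pi$ be traceable, so that the inclusion $\mathcal H^s_\pi\to\mathcal H^0_\pi$ is Hilbert–Schmidt for large $s$. By the Gelfand–Kostyuchenko theorem [Ber, §1], a Hilbert–Schmidt map into a direct integral is given almost everywhere by bounded maps into the fibers. Applied to (1), this gives operators
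$$T_{\sigma,i}:\mathcal H^s_\pi\to\mathcal H^0_\sigma,\qquad 1\le i\le m(\pi,\sigma).$$
As before, they lie in $\operatorname{Hom}_H(\pi^\infty,\sigma^\infty)$ for almost all $\sigma$. A measurable non-trivial linear relation among them, on a set of positive measure, would confine $\mathcal H^s_\pi$ to a proper closed subspace of $\mathcal H^0_\pi$. This is impossible, and Theorem B(2) follows. ∎

### 4.3. Proof of Theorem A

Part (1) is Theorem B(1) for $\sigma=\chi_f$.

For part (2), apply Theorem 3.1 with $G'$ trivial and $\eta=\delta_H^{1/2}\chi_f$. We have
$$m=\dim\operatorname{Hom}_H(\pi^\infty,\eta)\le\dim V(k,\mathfrak p)\le N\le m,$$
so equality holds throughout. Hence the orbits $Z_i=Hg_iP/P$ are exactly the images of the $H$-orbits in $\Omega_\pi\cap\Gamma_f$. Also, taking germs at $g_1,\dots,g_m$ is an isomorphism from $\operatorname{Hom}_H(\pi^\infty,\eta)$ onto a direct sum of $m$ lines.

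Let $u_i$ be an element whose germ is non-zero at $g_i$ and zero at the other points $g_j$. By Theorem 3.1(3), its support in $G/P$ is $\overline{Z_i}$. By Theorem 3.1(2), this support coincides near $g_iP$ with the local $H$-orbit. So $Z_i$ is open in its closure.

Near $Z_i$, the functional $u_i$ is integration over $Z_i$ against a smooth $H$-equivariant kernel. Such a kernel is unique up to a scalar. Thus, after normalization,
$$u_i(\varphi)=\int_{H/(H\cap g_iPg_i^{-1})}(\delta_H^{1/2}\chi_f)(h)\,\varphi(hg_i)\,dh$$
for every smooth section $\varphi$ whose support is compact and avoids $\overline{Z_i}\setminus Z_i$. The integrand is understood as a density on $Z_i$. ∎

**Remark 4.1.** The proof shows that $\operatorname{Hom}_H(\pi^\infty,\eta)=V(k,\mathfrak p)$. So in this realization every $(H,\eta)$-equivariant distribution on $G/P$ extends continuously to $\pi^\infty$, with no growth assumption.

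## 5. Two examples

**Exceptional representations occur in Theorem A.** Let $G$ be the four-dimensional nilpotent group whose Lie algebra acts on $L^2(\mathbb R)$ by $d/dt$, $i$, $it$ and $it^2$. Call this representation $\pi$. Let $H$ be generated by $it^2$, and let $f=0$. The invariant functionals are the tempered distributions killed by $t^2$, and they form a space of dimension two. On the other hand, $\Omega_\pi\cap\Gamma_0$ is a line fixed pointwise by $H$, so $m(\pi)=\infty$.

**Traceability cannot be omitted in Theorem B(2).** Let $G$ be the connected $ax+b$ group, whose Lie algebra acts on $L^2(\mathbb R)$ by $d/dt$ and $ie^t$. Let $H$ be the group of translations in $t$. Then $m(\pi,\sigma)=1$ for all $\sigma\in\widehat H$. An equivariant functional restricts on $C_c^\infty(\mathbb R)$ to a multiple of $\varphi\mapsto\int\varphi(t)e^{i\xi t}dt$, with $\xi$ real.

Take a test function $\psi$ supported in $[-2,-1]$ with integral $1$. The vectors $n^{-1}e^{-i\xi t}\psi(t/n)$ tend to $0$ in $\pi^\infty$ as $n\to\infty$, while the integral above equals $1$ on each of them. Hence $\operatorname{Hom}_H(\pi^\infty,\sigma)=0$ for every $\sigma\in\widehat H$.
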